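# With Logarithmic Supply, Item Auctions Are Nearly Efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study combinatorial auctions in which each of $m$ goods comes in at least $k$ copies, and ask how much welfare a simple auction can guarantee at equilibrium. We give an item auction in which the copies of each good are sold one after another at first price, with all bids sealed in advance. For arbitrary monotone valuations, every coarse correlated equilibrium, and every Bayes–Nash equilibrium with independent values, obtains a $1-\varepsilon$ fraction of the optimal welfare once $k\ge 4\varepsilon^{-2}\ln m$. Earlier near-efficiency results for item bidding with complements needed random participation and held only in the limit. For XOS valuations the auction guarantees $1-k^ke^{-k}/k!$, which improves on $1-1/e$ for every $k\ge2$. We also prove barriers for approximate equilibria of all mechanisms with short bids. They match the XOS guarantee for every $k$, and the guarantee for general valuations asymptotically for every fixed ratio $k/\ln m$.

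## 1. Introduction

A seller with many different goods will often run a separate auction for each one. Bids are then short and the rules are familiar, but bidders cannot say what a combination of goods is worth to them. When goods are substitutes, the harm is limited: simultaneous first-price auctions obtain a $1-1/e$ fraction of the optimal welfare at every equilibrium with XOS bidders (Syrgkanis and Tardos 2013). When goods are complements, a bidder risks paying for a useless part of the bundle she needs. This *exposure problem* can reduce equilibrium welfare to a vanishing fraction of the optimum (Hassidim et al. 2011).

One expects the difficulty to fade when each good is available in many copies. Without incentives it does, since randomized rounding is nearly optimal once the supply is logarithmic in the number of goods (Raghavan and Thompson 1987). At equilibrium much less is known. Feldman et al. (2016b) show that simultaneous uniform-price auctions become efficient as the market grows. They assume that the number of goods is fixed, that values lie in a fixed range, and that each bidder stays away with a fixed positive probability. Without that randomness, the uniform-price auction can remain inefficient however large the supply. This leaves the following question open.

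*Can supply alone make every equilibrium of an item auction nearly efficient, and if so, how much supply is needed?*

We show that it can. The auction we use, which we call the *ladder auction*, lets a bidder name a different price for each copy of a good. The copies are sold in a fixed order, and a bidder's remaining bids on a good are cancelled when she wins a copy of it. There are no reserve prices, subsidies or random choices, and the seller needs no information about values. In short:

> *Selling copies one at a time under sealed bids overcomes the exposure problem at logarithmic supply, and no simple mechanism can do so with asymptotically less.*

### Significance and comparison with existing results

For XOS bidders, the guarantee known for simultaneous pay-as-bid auctions is $1-1/e$ at every supply (de Keijzer et al. 2013). For complements of degree $d$, Feige et al. (2015) prove a guarantee of $1/(2d)$ with one copy per good. Section 3.2 shows that extra copies do not help the coarse correlated equilibria of the pay-as-bid format. In the ladder auction, by contrast, the welfare loss is $O(\sqrt{(1+\ln d)/k})$.

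Compared with the large-market results, our bound holds in every finite market, for every range of values, and with or without uncertainty. To our knowledge, it is the first guarantee of this kind for item bidding with complements.

### 1.1. Auction model and the ladder format

There are $n$ bidders and $m$ goods, and good $j$ has $k_j\ge k$ copies. An allocation gives bidder $i$ a set $S_i\subseteq[m]$, and is feasible if each $j$ lies in at most $k_j$ of the sets. Thus a bidder receives at most one copy of a good, a restriction that Corollary 2 relaxes. Valuations $v_i$ are monotone with $v_i(\emptyset)=0$. Utility is value minus payment, welfare is $\sum_i v_i(S_i)$, and $\mathrm{OPT}$ is the largest feasible welfare.

We measure complementarity by the hierarchy of Feige et al. (2015). A *$d$-clause* is a function $f(S)=\sum_{e\subseteq S}w_e$ whose weights $w_e\ge0$ are supported on nonempty sets of size at most $d$. A valuation is *MPH-$d$* if it is a maximum of $d$-clauses. MPH-1 is the class XOS, which contains all submodular valuations. MPH-$m$ contains every monotone valuation.

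**The ladder auction.** For each good $j$, every bidder submits a *ladder* of $k_j$ nonnegative bids, one for each of the rounds $r=k_j,k_j-1,\dots,1$. All ladders are submitted at once, and goods are processed separately. In round $r$, one copy goes to the bidder with the highest positive round-$r$ bid among those who have not yet won a copy of $j$. She pays that bid. Ties follow a fixed priority order. If there is no positive bid, the copy stays unsold and its price is zero.

**Equilibria.** A distribution over bid profiles is an *$\varepsilon$-coarse correlated equilibrium* if no bidder gains more than $\varepsilon$ in expectation by switching to a fixed bid. This notion covers the long-run play of no-regret learners. If the distribution is also a product, it is an *$\varepsilon$-Nash equilibrium*. We omit $\varepsilon$ when it is zero. For Bayes–Nash equilibria we assume independent valuations and $\mathbb E[\mathrm{OPT}]<\infty$. We state guarantees as fractions of the optimum, that is, as reciprocals of the price of anarchy.

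**Simple mechanisms.** For the barriers we scale values to $[0,1]$. A mechanism maps bid profiles to possibly random feasible allocations and payments. It has *size at most $Q$* if each bidder has at most $2^Q$ possible bids and all payments lie in $[-Q,Q]$. We call mechanisms of polynomial size *simple*. With bids on a grid of inverse-polynomial step, the ladder auction is simple.

**Notation.** We write $\mathrm{Poi}(x)$ for a Poisson variable of mean $x$, and set
$$a_k(\theta)=\frac{\mathbb E\,(\mathrm{Poi}(\theta k)-k)^+}{k},\qquad \rho(d,k)=\max_{0\le\theta\le1}\big[\theta-d\,a_k(\theta)\big].$$
For real $D\ge1$, we let $\gamma(D,k)$ be the unique solution in $(0,1]$ of
$$\gamma e^{1-\gamma}=D^{-1/k},\qquad\text{equivalently}\qquad k(\gamma-1-\ln\gamma)=\ln D. \tag{1}$$

### 1.2. Our contributions

We establish three results.

*i) We bound the welfare that any simple mechanism can guarantee, as a function of the supply.*

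*ii) We prove a guarantee for the ladder auction at every supply and every degree of complementarity.*

*iii) We show where the two bounds meet, and so determine the supply needed for near-efficiency.*

**A barrier for simple mechanisms.** The first result applies to all mechanisms of subexponential size, whether or not they sell goods separately.

**Theorem 1.** *Fix $\eta\in(0,1)$, let $Q=\lfloor\exp(m^{\eta/4})\rfloor$, and let every good have exactly $k$ copies.*

*(a) For every $k$ there is an $n$ such that, for all large $m$, every $n$-bidder mechanism of size at most $Q$ has an XOS instance with a $(1/Q)$-Nash equilibrium of welfare at most $(1-k^ke^{-k}/k!+\eta)\,\mathrm{OPT}$.*

*(b) For all large $d$, all $m\ge d$ and all $k$ with $20/\eta\le k\le d^{\eta/20}$, there is an $n\le d$ such that every $n$-bidder mechanism of size at most $Q$ has an MPH-$d$ instance with a $(1/Q)$-Nash equilibrium of welfare at most $\gamma(d^{1-\eta},k)\,\mathrm{OPT}$.*

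*In these instances values lie in $[0,1]$ and $\mathrm{OPT}\ge1$.*

**The efficiency of ladder auctions.** The second result is the main one. The same auction serves for every $d$.

**Theorem 2.** *With MPH-$d$ bidders and at least $k$ copies of each good, every coarse correlated equilibrium and every Bayes–Nash equilibrium of the ladder auction obtains at least a $\rho(d,k)$ fraction of the expected optimal welfare. Moreover,*
$$\rho(1,k)=1-\frac{k^ke^{-k}}{k!},\qquad \rho(d,k)\ge\Big(1-\frac1{\sqrt{2\pi k}}\Big)\gamma(d,k). \tag{2}$$

For XOS bidders the guarantee is as follows.

| Copies $k$ | 1 | 2 | 5 | 10 | 100 |
|---|---|---|---|---|---|
| $\rho(1,k)$, rounded down | 0.632 | 0.729 | 0.824 | 0.874 | 0.960 |

The proof exhibits a random rising ladder whose bids are Poisson tail probabilities. When the supply is large, this ladder buys a copy with high probability at little more than the average price, unless that price is too high to be worth paying. It does so against every sequence of competing bids, because of a telescoping identity. A bidder can therefore assemble a large bundle with little exposure.

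**Tight supply thresholds.** Below, the *best guarantee* is the best achievable by simple mechanisms at $\varepsilon$-Nash equilibria, on instances with values in $[0,1]$ and $\mathrm{OPT}\ge1$, where $\varepsilon$ is a sufficiently small inverse polynomial.

**Corollary 1.** *In each of the following cases the ladder auction attains the best guarantee, asymptotically as $m\to\infty$.*

*(i) For XOS bidders and any fixed $k$, the best guarantee is $1-k^ke^{-k}/k!$.*

*(ii) For MPH-$d$ bidders with $d\to\infty$ and $k/\ln d\to c\in(0,\infty)$, it tends to the solution $\gamma\in(0,1)$ of $c(\gamma-1-\ln\gamma)=1$.*

*(iii) If instead $k/\ln d\to\infty$ and $k=d^{o(1)}$, it equals $1-(1+o(1))\sqrt{2\ln d/k}$.*

Taking $d=m$ in (ii) and (iii) covers general valuations. The positive result also has a simple finite form.

**Corollary 2.** *Let $m\ge2$ and let valuations be monotone. If $k\ge4\varepsilon^{-2}\ln m$, the ladder auction guarantees a $1-\varepsilon$ fraction of the optimum. If bidders want up to $q$ copies of each good, the same holds after splitting each good into $q$ lots, provided $\lfloor k/q\rfloor\ge4\varepsilon^{-2}\ln(mq)$.*

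### 1.3. Related work

**Barriers for simple mechanisms.** Roughgarden (2014) showed that nondeterministic communication lower bounds limit the approximate equilibria of simple mechanisms, using the sparse equilibria of Lipton et al. (2003). We follow his argument and use the counting bound of Nisan (2002). The case $k=1$ of Theorem 1(a) corresponds to the XOS lower bound of Dobzinski et al. (2010). Our set systems are random partition systems in the style of Feige (1998), with the $k$-fold covers used by Barman et al. (2020) and by Paccagnan and Gairing (2021). The constant $1-k^ke^{-k}/k!$ is familiar from multi-coverage (Barman et al. 2020) and as a correlation gap (Yan 2011).

**Item bidding.** The equilibrium analysis of item bidding goes back to Christodoulou et al. (2008). We use the smoothness method of Syrgkanis and Tardos (2013), including its extension to incomplete information. For $k=1$ our auction is the simultaneous first-price auction, and our random bid is the standard one from their analysis. In that case the XOS bound is tight (Christodoulou et al. 2016), and so is the order $1/d$ for MPH-$d$ (Feige et al. 2015). Outside item bidding, Dütting et al. (2015) turn rounding algorithms into pay-your-bid mechanisms at a loss of at least a constant factor. Lavi and Swamy (2011) obtain a $1-\varepsilon$ guarantee at logarithmic supply with a mechanism that is truthful in expectation, but it relies on interactive demand queries.

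**Large markets.** Swinkels (2001) proved asymptotic efficiency for auctions of a single good under uncertainty. Feldman et al. (2016b) treat several goods and general valuations, as described above. Cole and Tao (2016) study large Walrasian auctions with uncertain supply. Hartline et al. (2026) give conditions under which Bayes–Nash equilibria of the $k$-unit first-price auction are asymptotically efficient. Their result concerns one good, where the exposure problem does not arise.

**Sequential auctions.** Milgrom and Weber (2000) analyze identical objects sold by successive first-price auctions. Our random ladder has the form of their equilibrium bids for a Poisson number of rivals with equal values, although we use it against arbitrary bids. When bidders react to earlier rounds, sequential item auctions can be very inefficient (Feldman et al. 2013). Sealing all bids in advance removes such reactions.

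### 1.4. Roadmap

Section 2 proves Theorem 1. Section 3 proves a more detailed version of Theorem 2 and derives the corollaries. Section 4 discusses what remains open. Estimates for Poisson and binomial variables are in the appendix.

## 2. A barrier for simple mechanisms

We build valuations for which high welfare is possible only when all bidders share a hidden index. A simple mechanism has too few sparse equilibria to reveal whether such an index exists.

### 2.1. Background tools

#### 2.1.1. Sparse equilibria

**Lemma 1.** *Let $Q\ge n$ be an integer and let values lie in $[0,1]$. Every mechanism of size at most $Q$ has a $(1/Q)$-Nash equilibrium in which each bidder bids uniformly from a list of $37Q^6$ bids.*

*Proof.* Take a mixed Nash equilibrium $\sigma$. Draw $h=37Q^6$ independent samples from each $\sigma_i$, and let $\hat\sigma_i$ be their empirical distribution.

Fix a bidder $i$ and a bid $b$. Her utility $u_i(b,\hat\sigma_{-i})$ has mean $u_i(b,\sigma_{-i})$, and changing one sample changes it by at most $3Q/h$. By McDiarmid's inequality, it deviates from its mean by more than $1/(2Q)$ with probability at most
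$$2\exp\big(-h/(18nQ^4)\big)<2e^{-2Q}.$$
There are at most $Q2^Q\le e^{2Q}/2$ pairs $(i,b)$, so some outcome has no such deviation. Every sampled bid is a best response to $\sigma_{-i}$, and is therefore within $1/Q$ of a best response to $\hat\sigma_{-i}$. ∎

#### 2.1.2. Clause systems

**Definition 1.** A *$(K,Y,Z)$-system of rank $d$* is a family of $d$-clauses $f_{t,i}$, for $t\in[K]$ and $i\in[n]$, with values in $[0,1]$ and the following properties.

- P1) For every $t$, some feasible allocation has $\sum_i f_{t,i}(S_i)\ge Y$.
- P2) For all pairwise distinct $t_1,\dots,t_n$, every feasible allocation has $\sum_i f_{t_i,i}(S_i)\le Z$.

### 2.2. Reduction

**Proposition 1.** *Let $2\le n\le Q$, and suppose there is a $(K,Y,Z)$-system of rank $d$ with $K>27Q^9$. Then every mechanism of size at most $Q$ has an MPH-$d$ instance with $\mathrm{OPT}\ge Y$ and a $(1/Q)$-Nash equilibrium of welfare at most $Z+n/Q$.*

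*Proof.* For $A\subseteq[K]$ let $v_i^A=\max_{t\in A}f_{t,i}$, with $v_i^\emptyset=0$. Consider the $n^K$ ordered partitions $(A_1,\dots,A_n)$ of $[K]$, allowing empty parts. Each gives an instance $(v_i^{A_i})_i$. By P2 this instance has $\mathrm{OPT}\le Z$; to apply P2, assign unused indices to the bidders with empty parts.

For each partition choose an equilibrium $\hat\sigma$ from Lemma 1. Let $z_i$ be bidder $i$'s expected value under $\hat\sigma$, rounded up to a multiple of $1/Q$. Then $\sum_i z_i\le Z+n/Q$. Call $(\hat\sigma,z)$ the *signature* of the partition. The number of signatures is at most
$$2^{\,Q\cdot n\cdot37Q^6}(Q+1)^n\le2^{38Q^8}\le e^{27Q^8}.$$
Since $(n/(n-1))^K\ge e^{K/n}>e^{27Q^8}$, some signature $(\hat\sigma,z)$ is shared by a family $\mathcal F$ of more than $(n-1)^K$ partitions.

There is an index $t$ that every bidder holds in some partition of $\mathcal F$. Otherwise each index would have at most $n-1$ possible holders, and $|\mathcal F|\le(n-1)^K$. For each $i$, choose a partition in $\mathcal F$ in which $i$ holds $t$, and let $A_i^*$ be her part in it.

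The instance $(v_i^{A_i^*})_i$ has $\mathrm{OPT}\ge Y$ by P1. Bidder $i$'s equilibrium condition under $\hat\sigma$ depends on no valuation other than her own, and the same is true of her expected value. Hence $\hat\sigma$ is a $(1/Q)$-Nash equilibrium of this instance, with welfare at most $\sum_i z_i$. ∎

### 2.3. Proof of Theorem 1

Set $K=\lfloor\exp(m^{\eta/3})\rfloor$, so that $K>27Q^9$ for large $m$. Both parts use the same random experiment. For each $t\in[K]$, each good independently *selects* a uniformly random set of $k$ bidders. If $t_1,\dots,t_n$ are distinct, the events "good $j$ selects $i$ under $t_i$" are independent over all pairs $(i,j)$, and each has probability $k/n$.

#### 2.3.1. XOS valuations

The distribution $\mathrm{Bin}(n,k/n)$ converges to $\mathrm{Poi}(k)$. By Lemma 4(b), we can therefore fix $n\ge\max\{k,2\}$ with
$$\mathbb E\min\{k,\mathrm{Bin}(n,k/n)\}\le k\big(\rho(1,k)+\eta/3\big).$$
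Let $P_{t,i}$ be the set of goods that select $i$ under $t$, and put $f_{t,i}(S)=|S\cap P_{t,i}|/m$. The allocation $(P_{t,i})_i$ gives P1 with $Y=k$.

Fix distinct $t_1,\dots,t_n$, and let $N_j$ count the bidders $i$ with $j\in P_{t_i,i}$. Every feasible allocation has
$$\sum_i f_{t_i,i}(S_i)\le\frac1m\sum_j\min\{k,N_j\}.$$
The $N_j$ are independent with law $\mathrm{Bin}(n,k/n)$. By Hoeffding's inequality, the right side exceeds $Z=k(\rho(1,k)+2\eta/3)$ with probability at most $e^{-2m\eta^2/9}$. For large $m$ this is less than $K^{-n}$, so some outcome satisfies P2. Since $n/Q\le k\eta/3$ for large $m$, Proposition 1 gives part (a).

#### 2.3.2. Valuations with complements

Put
$$D=d^{1-\eta},\qquad\gamma=\gamma(D,k),\qquad n=\lceil8k^2/\gamma\rceil,\qquad s=\lfloor\gamma n\rfloor.$$
By (1) we have $\gamma\ge d^{-1/k}/e$. The assumptions on $k$ then give, for large $d$,
$$n\le23k^2d^{1/k}\le23d^{3\eta/20}\le d^{\eta/5}.$$

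Form $B=\lfloor m/d\rfloor$ disjoint blocks of $d$ goods. In each block set aside one private good per bidder, and call the other $M=d-n\ge d/2$ goods shared. Let $e_{t,i,\beta}$ consist of $i$'s private good in block $\beta$ and the shared goods of that block that select $i$ under $t$. Define the $d$-clause
$$f_{t,i}(S)=\frac1B\,\big|\{\beta: e_{t,i,\beta}\subseteq S\}\big|.$$
Giving each bidder $i$ the set $\bigcup_\beta e_{t,i,\beta}$ is feasible, so P1 holds with $Y=n$.

Fix distinct $t_1,\dots,t_n$. Call block $\beta$ *lucky* if some $s$ bidders can all receive their sets $e_{t_i,i,\beta}$ at once. For a given group of $s$ bidders, each shared good lies in more than $k$ of these sets with probability
$$p=\Pr[\mathrm{Bin}(s,k/n)>k]\ge\frac1{2nD},$$
by Lemma 5. These events are independent across goods, so a block is lucky with probability at most $2^ne^{-pM}$. Also
$$\frac{pM}{n}\ge\frac{d}{4n^2D}\ge\frac{d^{3\eta/5}}4.$$
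Blocks are independent. For large $d$, the probability that at least $B/n$ of them are lucky is therefore at most
$$2^B\big(2^ne^{-pM}\big)^{B/n}=4^Be^{-pMB/n}\le\exp\big(-Bd^{3\eta/5}/8\big).$$
This is less than $K^{-n}$. Indeed, $B\ge m/(2d)$ and $d\le m$ give
$$\frac{Bd^{3\eta/5}}{8n}\ge\frac{Bd^{2\eta/5}}8\ge\frac{m^{2\eta/5}}{16}>\ln K.$$

So there is an outcome in which every tuple of distinct indices has fewer than $B/n$ lucky blocks. If a tuple has $\ell$ lucky blocks, then $n\ell\le B-1$. A feasible allocation thus delivers at most $(s-1)B+n\ell\le sB-1$ of the sets $e_{t_i,i,\beta}$. Hence P2 holds with $Z=s-1/B\le\gamma n-1/m$. Since $n/Q\le1/m$ for large $d$, Proposition 1 gives part (b). ∎

## 3. Ladder auctions match the barrier

We first study a single good with $k$ copies. Given a bid profile, let $p_k,\dots,p_1$ be the prices paid in its rounds. These prices bound the competition that a deviating bidder meets.

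**Lemma 2.** *Suppose bidder $i$ replaces her ladder by any other. In every round $r$ that she enters without having won, all competing bids are at most $p_r$.*

*Proof.* Let $C_r$ and $C'_r$ be the sets of bidders other than $i$ who are still eligible at the start of round $r$, in the original run and the new run respectively. All round-$r$ bids from $C_r$ are at most $p_r$. It therefore suffices to show that $C'_r\subseteq C_r$ for as long as $i$ has not won in the new run.

This holds for $r=k$. Suppose it holds for $r$, and that $i$ does not win round $r$ of the new run. The inclusion could fail in the next round only if the original winner $h$ of round $r$ belongs to $C'_r$. In that case $h$ has a positive bid and outranks the rest of $C_r\supseteq C'_r$. Since $i$ does not win, $h$ wins in the new run too, and leaves both sets. ∎

We now define the deviation. Let $G_r(x)=\Pr[\mathrm{Poi}(x)\ge r]$, so that $G_0\equiv1$.

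**Definition 2.** The *Poisson ladder* with height $w>0$ and parameter $\theta\in(0,1]$ draws $x$ uniformly from $[0,\theta k]$ and bids $wG_r(x)$ in round $r$. Its *loss* is the payment if it wins a copy, and $w$ if it does not.

Rounds count down, so these bids rise from round to round and never exceed $w$.

**Lemma 3.** *If a bidder switches to the Poisson ladder, her expected loss is at most*
$$\frac1\theta\Big(w\,a_k(\theta)+\frac1k\sum_{r=1}^kp_r\Big).$$

*Proof.* By scaling, take $w=1$. Let $L(x)=G_r(x)$ for the first round $r$ in which $G_r(x)>p_r$, and let $L(x)=1$ if there is no such round. By Lemma 2, the bidder wins in that round if she has not won already. Her bids rise and are at most $1$, so her loss is at most $L(x)$.

Put $x_{k+1}=\theta k$ and $x_0=0$. For $r=k,\dots,1$, put
$$x_r=\max\{x\in[0,x_{r+1}]:G_r(x)\le p_r\}.$$
This is well defined, since for $r\ge1$ the function $G_r$ is continuous, increasing and zero at $0$. For $0\le r\le k$, we have $L=G_r$ on $(x_r,x_{r+1}]$.

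Let $I_r(x)=\mathbb E(\mathrm{Poi}(x)-r)^+$. Differentiating the Poisson series gives $\frac{d}{dx}\mathbb E\,g(\mathrm{Poi}(x))=\mathbb E[g(\mathrm{Poi}(x)+1)-g(\mathrm{Poi}(x))]$ for $g$ of linear growth. Hence
$$I_r'=G_r\quad(r\ge0),\qquad\text{while by definition}\qquad I_{r-1}-I_r=G_r\quad(r\ge1).$$
Using both identities and $I_0(0)=0$,
$$\begin{aligned}
\int_0^{\theta k}L(x)\,dx&=\sum_{r=0}^k\big[I_r(x_{r+1})-I_r(x_r)\big]\\
&=I_k(\theta k)+\sum_{r=1}^k\big[I_{r-1}(x_r)-I_r(x_r)\big]\\
&=k\,a_k(\theta)+\sum_{r=1}^kG_r(x_r)\\
&\le k\,a_k(\theta)+\sum_{r=1}^kp_r.
\end{aligned}$$
Dividing by $\theta k$ completes the proof. ∎

The next statement, together with Lemma 4(b) and 4(c), contains Theorem 2.

**Theorem 3.** *Consider the ladder auction with MPH-$d$ bidders and at least $k$ copies of each good.*

- *Every $\varepsilon$-coarse correlated equilibrium has expected welfare at least $\rho(d,k)\,\mathrm{OPT}-n\varepsilon$.*
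- *Every Bayes–Nash equilibrium has expected welfare at least $\rho(d,k)\,\mathbb E[\mathrm{OPT}]$.*
- *Suppose values lie in $[0,1]$ and bids are restricted to multiples of $\delta$ in $[0,1]$, with $1/\delta$ an integer. Then both bounds hold up to a further additive loss of $nm\delta$.*

*Proof.* It suffices to prove the bounds with $\theta-d\,a_k(\theta)$ in place of $\rho(d,k)$, for each $\theta\in(0,1]$. Let $R_j(b)$ be the revenue from good $j$ under the bid profile $b$.

*The deviation.* Fix a bidder $i$ and a target set $S$. Take a clause of $v_i$ that is tight at $S$, and keep only its weights $w_e$ with $e\subseteq S$. For $j\in S$ let $h_j=\sum_{e\ni j}w_e$. Then $\sum_jh_j\le d\,v_i(S)$, and every $T\subseteq S$ satisfies
$$v_i(T)\ge\sum_{e\subseteq T}w_e\ge v_i(S)-\sum_{j\in S\setminus T}h_j.$$
Let $b_i^S$ play the Poisson ladder with height $h_j$ and parameter $\theta$ on each $j\in S$ with $h_j>0$, and bid zero elsewhere. By the last display, the bidder's utility is at least $v_i(S)$ minus the sum of her losses.

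Apply Lemma 3 to each good, and use $a_{k_j}\le a_k$ from Lemma 4(a). For every profile $b$, this gives
$$\theta\,\mathbb E\,u_i(b_i^S,b_{-i})\ \ge\ \big(\theta-d\,a_k(\theta)\big)v_i(S)-\sum_{j\in S}\frac{R_j(b)}{k_j}. \tag{3}$$

*Coarse correlated equilibria.* Let $U$ be the expected total utility at the equilibrium and $R$ the expected revenue, so that welfare is $U+R$. Apply (3) with $S=S_i^*$, where $(S_i^*)_i$ is an optimal allocation. Take expectations, use the equilibrium condition and sum over $i$. Good $j$ lies in at most $k_j$ target sets, so
$$\theta(U+n\varepsilon)\ge\big(\theta-d\,a_k(\theta)\big)\mathrm{OPT}-R. \tag{4}$$
Bidding zero is always possible, so $U+n\varepsilon\ge0$. Since $\theta\le1$, the first claim follows.

*Bayes–Nash equilibria.* Let $\bar R_j$ be the expected equilibrium revenue from good $j$. Bidder $i$ privately samples valuations $v'_{-i}$ from the prior, and plays $b_i^S$ with $S=S_i^*(v_i,v'_{-i})$.

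The left side of (3) does not depend on $b_i$. We may therefore take $b_i$ to be the equilibrium bid of an independent copy of bidder $i$. The profile $b$ then has the equilibrium distribution and is independent of $(v_i,S)$. Hence her expected equilibrium utility $U_i$ satisfies
$$\theta U_i\ge\big(\theta-d\,a_k(\theta)\big)\mathbb E\,v_i(S_i^*(v))-\sum_j\Pr[j\in S_i^*(v)]\,\frac{\bar R_j}{k_j}.$$
Summing over $i$ gives (4) with $\varepsilon=0$ and with $\mathbb E[\mathrm{OPT}]$ in place of $\mathrm{OPT}$. The second claim follows as before.

*Discrete bids.* We have $h_j\le1$, so every bid of the deviation can be rounded up to the grid. In the proof of Lemma 3, the rounded ladder still rises, and it beats $p_r$ whenever the original does. The bound on the loss from each good thus grows by at most $\delta$. The right side of (3) falls by at most $m\delta$, which gives the third claim. ∎

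### 3.1. Supply thresholds

*Proof of Corollary 1.* With $\delta$ and $\varepsilon$ small inverse polynomials, the ladder auction is simple and the additive terms in Theorem 3 are negligible. Any simple mechanism eventually has size at most $Q$ on the instances of Theorem 1, because there $n,k\le m$. Eventually $1/Q\le\varepsilon$ as well.

Part (i) follows from (2) and Theorem 1(a) by letting $\eta\to0$.

In part (ii) we have $k\to\infty$, so by (1) and (2) the ladder auction attains the stated limit. Theorem 1(b) bounds the best guarantee, in the limit, by the solution of $c(\gamma-1-\ln\gamma)=1-\eta$. Now let $\eta\to0$.

For part (iii), note that $\gamma-1-\ln\gamma\sim(1-\gamma)^2/2$ as $\gamma\to1$. Thus $1-\gamma(d^{1-\eta},k)\sim\sqrt{2(1-\eta)\ln d/k}$ for each $\eta\in[0,1)$. The term $1/\sqrt{2\pi k}$ in (2) is of smaller order, since $d\to\infty$. Again let $\eta\to0$. ∎

*Proof of Corollary 2.* On $(0,1]$ we have $\gamma-1-\ln\gamma\ge(1-\gamma)^2/2$. So for $d\ge2$, (1) and (2) give
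$$1-\rho(d,k)\le\sqrt{\frac{2\ln d}k}+\frac1{\sqrt{2\pi k}}\le2\sqrt{\frac{\ln d}k}.$$
Taking $d=m$ proves the first claim.

For the second, number the copies of each good and divide them into $q$ lots according to their residue modulo $q$. Treat each lot as a separate good. An optimal allocation can give each bidder at most $q$ consecutive copies of each good, and these lie in distinct lots. So the optimum is unchanged. There are now $mq$ goods, each with at least $\lfloor k/q\rfloor$ copies, and the induced valuations are monotone. The first claim applies. ∎

### 3.2. Comparison with the pay-as-bid auction

In the usual pay-as-bid auction each bidder places one bid per good, and the $k$ highest bids win and are paid. Theorem 2 has no counterpart for this format.

**Proposition 2.** *Suppose the simultaneous first-price auction, with one copy per good and ties broken by priority, has a Nash equilibrium of welfare at most $\alpha\,\mathrm{OPT}$. Then for every $k$, the pay-as-bid auction with $k$ copies has a coarse correlated equilibrium of welfare at most $\alpha\,\mathrm{OPT}$, on an instance with valuations from the same class.*

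*Proof.* Replace each bidder by $k$ clones, placed consecutively in the priority order. Draw one bid profile from the original equilibrium, and let all clones of a bidder submit her bid. Welfare is multiplied by $k$, and the optimum by at least $k$.

A deviating clone wins a good exactly when fewer than $k$ rivals outrank her. Her own group supplies at most $k-1$ such rivals, while every other group supplies either $0$ or $k$. She therefore wins exactly when the original bidder would have won with the same bid. Her deviation payoffs are those of the original game, so none is profitable. ∎

Combine this with the examples of Christodoulou et al. (2016) and Feige et al. (2015). At every supply, the pay-as-bid guarantee for coarse correlated equilibria is at most $1-1/e$ for XOS bidders and $O(1/d)$ for MPH-$d$ bidders.

## 4. Discussion and conclusions

Near-efficiency of item bidding with complements does not require random participation or a passage to the limit. It is enough to have logarithmic supply and to let a bid depend on which copy is being sold. In the regimes of Corollary 1, no mechanism with short bids does asymptotically better, even if it accepts bids on packages.

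Our optimality claims do not cover every pair $(d,k)$. For fixed $d\ge2$ and fixed $k$, we do not know the best guarantee of a simple mechanism. For general valuations and $k=1$, our bound has order $1/m$, whereas the mechanism of Feldman et al. (2016a) achieves order $1/\sqrt m$. The barriers also concern approximate equilibria, as in Roughgarden (2014), and say nothing about exact ones.

On the positive side, the Bayesian guarantee uses independence across bidders, and Lemma 2 uses that bids are sealed before the first copy is sold. It would be interesting to know how much of the guarantee survives correlated values, or the announcement of prices between rounds.

## Appendix. Poisson and binomial estimates

We use the following identity, together with Stirling's bounds:
$$\Pr[\mathrm{Poi}(\theta k)=k]=\big(\theta e^{1-\theta}\big)^k\,\frac{k^ke^{-k}}{k!},\qquad\frac1{e\sqrt k}\le\frac{k^ke^{-k}}{k!}\le\frac1{\sqrt{2\pi k}}. \tag{5}$$

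**Lemma 4.**

*(a) $a_k(\theta)$ is nonincreasing in $k$.*

*(b) $\rho(1,k)=\mathbb E\min\{k,\mathrm{Poi}(k)\}/k=1-k^ke^{-k}/k!$.*

*(c) $\rho(d,k)\ge(1-1/\sqrt{2\pi k})\,\gamma(d,k)$.*

*Proof.* (a) We have $a_k(\theta)=\mathbb E(\bar X_k-1)^+$, where $\bar X_k$ is the mean of $k$ independent $\mathrm{Poi}(\theta)$ variables. The mean of $k+1$ variables is the average of their $k+1$ leave-one-out means, so Jensen's inequality applies.

For the other parts, let $X=\mathrm{Poi}(x)$ and note that $\mathbb E[X\mathbf 1\{X\ge k+1\}]=xG_k(x)$. For $\theta\le1$ this gives
$$a_k(\theta)=\theta G_k(\theta k)-G_{k+1}(\theta k)\le\theta\Pr[\mathrm{Poi}(\theta k)=k], \tag{6}$$
with equality at $\theta=1$.

(b) The function $\theta-a_k(\theta)=\mathbb E\min\{k,\mathrm{Poi}(\theta k)\}/k$ is increasing. Its maximum is therefore at $\theta=1$, where (6) gives its value.

(c) Take $\theta=\gamma(d,k)$. By (1), (5) and (6), $d\,a_k(\theta)\le\theta/\sqrt{2\pi k}$. ∎

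**Lemma 5.** *Let $\gamma=\gamma(D,k)$, $n\ge8k^2/\gamma$ and $s=\lfloor\gamma n\rfloor$. Then $\Pr[\mathrm{Bin}(s,k/n)>k]\ge1/(2nD)$.*

*Proof.* We bound the probability of the value $k+1$. Since $\gamma n\ge8k^2\ge2(k+1)^2$, Bernoulli's inequality gives
$$\binom s{k+1}\ge\frac{(\gamma n-k-1)^{k+1}}{(k+1)!}\ge\frac{(\gamma n)^{k+1}}{2\,(k+1)!}.$$
Also $k/n\le1/8$, and $\ln(1-y)\ge-y-y^2$ for $0\le y\le1/2$. Hence
$$(1-k/n)^{s}\ge e^{-\gamma k-\gamma k^2/n}\ge\tfrac78\,e^{-\gamma k}.$$
Combining these bounds with (1) and (5),
$$\Pr[\mathrm{Bin}(s,k/n)=k+1]\ge\frac7{16}\cdot\frac{\gamma k}{k+1}\,\Pr[\mathrm{Poi}(\gamma k)=k]\ge\frac{\gamma}{13\sqrt k\,D}\ge\frac1{2nD},$$
where the last step uses $\gamma\ge8k^2/n$. ∎
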